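\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\tw}{\tilde\omega}
\newcommand{\PP}{P^{\otimes 2}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cvlaw}{\stackrel{\rm law}{\longrightarrow}}
\newcommand{\bproof}{$\Box$\ }
\newcommand{\eproof}{\hfill\rule{.2cm}{.2cm}\par\medskip}

\begin{document}
\parindent=0pt

\begin{center}
{\large\bf Weak disorder for polymers with stable jumps:\\
An elementary proof.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
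Comets showed that a directed polymer on $\Z^d$ whose walk is attracted
to a stable law of index $\alpha<d$ has an explicit, nonempty region of
weak disorder. We give a short, self-contained proof under the original
assumptions. Transience follows from convergence in law by a union
bound, with no regular variation, Chung--Fuchs criterion or local limit
theorem. Almost sure positivity of the limiting partition function
follows from one variance bound, with no zero-one law. The same
computation gives the stable limit law for the endpoint.
\end{abstract}

{\footnotesize {\bf Short Title.} Weak Disorder by a Union Bound}

\section{Introduction}

A directed polymer is a random walk reweighted by a potential which is
i.i.d.\ in time and space. Weak disorder is the regime where the
partition function stays comparable to its mean. For the simple random
walk in dimension $d\ge3$, it was established at high temperature by
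Imbrie and Spencer \cite{IS} and by Bolthausen \cite{Bol}. Comets
\cite[Theorem 4.1]{Com} showed that long jumps produce it in dimensions
1 and 2 as well: it is enough that the walk be attracted to a truly
$d$-dimensional stable law of index $\alpha<d$. The purpose of this note
is to simplify the proof of that theorem.

\medskip

There are two things to prove. The first, which carries all the
assumptions on the walk, is that two independent walkers meet finitely
often. In \cite{Com} this is deduced from the description of
multidimensional domains of attraction by slowly varying functions
\cite{IL,AD}, an estimate of the resulting singular integral, and the
Chung--Fuchs criterion \cite[Section 8]{Sp}. One may quote instead the
stable local limit theorem \cite{Rv}, which is a stronger result than
the one needed. There are also short proofs of transience by electrical
networks \cite{San,Bau}, but they assume pointwise information on the
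jump probabilities, which attraction to a stable law does not provide.

We replace all this by a union bound, Lemma \ref{lem:block}. If $k$
independent pieces of a walk add up to zero and one of them is small,
then the sum of the others is small too. This compares the return
probabilities at times $n$ and $kn$ through probabilities of
\emph{macroscopic} balls, for which convergence in law is enough. We
need no information on the norming constants or on the periodicity of
the walk, and all indices are treated together. The only Fourier fact
used is that the limit law has a bounded density because its
characteristic function is integrable.

\medskip

The second thing is the positivity of the limit $W_\infty$ of the
normalized partition function. The usual argument \cite{Bol,Com}, which
is also the one recalled in recent work such as \cite{JL}, computes a
second moment, applies the $L^2$ martingale convergence theorem to get
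$W_\infty>0$ with positive probability, and concludes by Kolmogorov's
zero-one law. For the last step one has to know that $\{W_\infty=0\}$ is
a tail event up to null sets, although the walk can reach infinitely
many sites in one step. We keep the second moment computation, but we
switch off the environment up to a large time. The variance is then
small, and it bounds the probability of $\{W_\infty=0\}$ directly.

\medskip

Several ingredients are borrowed. The identities of Section
\ref{sec:replica} are classical \cite{Bol,Com}, and so is the
Cauchy--Schwarz bound (\ref{eq:max}). That in the $L^2$ region the
environment at late times has little effect on the partition function is
a familiar idea, see Sinai \cite{Sin}. Bounds on the concentration of a
sum by that of one summand times a small factor go back to Kesten
\cite{Kes}. Lemma \ref{lem:block} is of this type, though we do not know
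of an earlier occurrence of it, or of the proof of transience it gives.
For completeness we also recover the limit theorem
\cite[Theorem 4.2]{Com}. There we follow the scheme of Lacoin
\cite{Lac}, with a second moment in place of his correlation inequality.

\medskip

Section \ref{sec:model} sets up the model, and Section \ref{sec:replica}
records the second moment identities. Transience, weak disorder and the
limit theorem are proved, in this order, in Section \ref{sec:main}.

\section{Polymers with long jumps}\label{sec:model}

\subsection{Stable laws}

Let $\nu$ be a stable law on $\R^d$ with index $\alpha\in(0,2]$ and
characteristic function $e^{\psi}$. Only the real part of $\psi$ will
matter. It has the form
\[
-{\rm Re}\,\psi(z)=\int_{|\xi|=1}|z\cdot\xi|^\alpha\,\sigma(d\xi)
\quad(\alpha<2),\qquad
-{\rm Re}\,\psi(z)=\tfrac12\,z\cdot Az\quad(\alpha=2),
\]
with $\sigma$ a finite measure and $A$ a covariance matrix. As in
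\cite{Com}, we take $\nu$ \emph{truly $d$-dimensional}: the support of
$\sigma$ spans $\R^d$, respectively $A$ has rank $d$. Then
$-{\rm Re}\,\psi$ is continuous, homogeneous of degree $\alpha$ and
positive on the unit sphere, so it is at least $c|z|^\alpha$ for some
$c>0$.

Let $X$ be the difference of two independent vectors with law $\nu$. Its
characteristic function is $e^{2{\rm Re}\,\psi}$. By homogeneity, a sum
of $j$ independent copies of $X$ has the law of $j^{1/\alpha}X$. Since
$e^{2{\rm Re}\,\psi}$ is integrable, $X$ has a bounded density, and so
\begin{equation}\label{eq:ball}
\Prob(|X|\le r)\le Cr^d\qquad(r>0).
\end{equation}

\subsection{The model}

We keep the notation of \cite{Com}. In particular, a probability measure
and its expectation are denoted by the same letter.

\medskip

$\bullet$ {\it The random walk:} Under $P$, $(\w_n)_{n\ge0}$ has i.i.d.\
increments in $\Z^d$ and $\w_0=0$. Our standing assumption is that, for
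some $a_n>0$, $b_n\in\R^d$ and some $\nu$ as above,
\begin{equation}\label{eq:attr}
\frac{\w_n-b_n}{a_n}\cvlaw\nu .
\end{equation}

$\bullet$ {\it The random environment:} Under $Q$, the real variables
$\eta(t,x)$, $t\ge1$, $x\in\Z^d$, are i.i.d., and
$\lambda(\beta)=\ln Q[e^{\beta\eta(t,x)}]$ is finite for every real
$\beta$.

\medskip

$\bullet$ {\it The polymer measure:} Fix $\beta\ge0$. The weight
collected by a path between times $m\le n$ is
\[
e_{m,n}=e_{m,n}(\w)=\prod_{m<t\le n}e^{\beta\eta(t,\w_t)-\lambda(\beta)} .
\]
The normalized partition function and the polymer measure are
\[
W_n=P[e_{0,n}],\qquad \mu_n(d\w)=W_n^{-1}\,e_{0,n}(\w)\,P(d\w).
\]

\section{The martingale, and two replicas}\label{sec:replica}

For a fixed path, the factors of $e_{0,n}$ are independent with mean 1
under $Q$. Thus $(W_n)$ is a positive martingale, and it has a $Q$-a.s.\
limit $W_\infty$.

\begin{definition}
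{\bf Weak disorder} holds when $Q(W_\infty>0)=1$.
\end{definition}

Let $(\w,\tw)$ be two independent copies of the walk, with joint law
$\PP$, and put
\[
S_n=\w_n-\tw_n,\qquad N_n=\sum_{t=1}^n\ind_{S_t=0}\quad(n\le\infty),
\qquad \pi=\PP(N_\infty\ge1).
\]
The random walk $S$ starts afresh at each return to 0, so
\begin{equation}\label{eq:geom}
\PP(N_\infty\ge j)=\pi^j\qquad(j\ge0).
\end{equation}
Let $\gamma=\lambda(2\beta)-2\lambda(\beta)$, which is nonnegative by
Jensen's inequality. The product of the time-$t$ factors of two fixed
paths has $Q$-mean $e^\gamma$ if $\w_t=\tw_t$, and 1 otherwise. Hence
\begin{equation}\label{eq:replica}
Q[e_{m,n}]=1,\qquad
Q[e_{m,n}(\w)\,e_{m,n}(\tw)]=e^{\gamma(N_n-N_m)} .
\end{equation}

\section{Transience, weak disorder, stable limit}\label{sec:main}

We begin with the return probabilities
$u_n=\PP(S_n=0)=\sum_yP(\w_n=y)^2>0$. By the Cauchy--Schwarz inequality,
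\begin{equation}\label{eq:max}
\PP(S_n=x)=\sum_yP(\w_n=x+y)\,P(\w_n=y)\le u_n\qquad(x\in\Z^d).
\end{equation}
Conditioning on the first step, we get in particular $u_{n+1}\le u_n$.
The next inequality holds for any jump law.

\begin{lemma}\label{lem:block}
For all integers $n\ge1$ and $k>L\ge1$, and all $r>0$,
\[
\frac{u_{kn}}{u_n}\;\le\;
L\,\PP\big(|S_{(k-1)n}|\le r\big)+\PP\big(|S_n|>r\big)^L .
\]
\end{lemma}

\bproof Write $S_{kn}=Y_1+\dots+Y_k$, where the $Y_i=S_{in}-S_{(i-1)n}$
are independent copies of $S_n$. Consider the $L+1$ events
\[
E_i=\Big\{\Big|\sum_{j\ne i}Y_j\Big|\le r\Big\}\quad(1\le i\le L),
\qquad E_k=\big\{|Y_1|>r,\dots,|Y_L|>r\big\}.
\]
They cover $\{S_{kn}=0\}$, because on this set
$|\sum_{j\ne i}Y_j|=|Y_i|$. For each $i\in\{1,\dots,L,k\}$, the event
$E_i$ is determined by $(Y_j)_{j\ne i}$. Given these variables,
$S_{kn}=0$ prescribes the value of $Y_i$, so by (\ref{eq:max})
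\[
\PP(S_{kn}=0,\ E_i)\le u_n\,\PP(E_i).
\]
Summing over $i$ gives the claim.
\eproof

\begin{proposition}\label{prop:trans}
If $\alpha<d$, then $\pi<1$.
\end{proposition}

\bproof By (\ref{eq:attr}), $S_n/a_n$ converges in law to $X$. Adding
$k-1$ independent copies, we see that for fixed $k$, $S_{(k-1)n}/a_n$
converges in law to $(k-1)^{1/\alpha}X$. Choose $\rho>0$ with
$\Prob(|X|>\rho)\le1/4$, and apply the lemma with $r=\rho a_n$ and
$k=2^L$. The law of $X$ gives no mass to spheres, so (\ref{eq:ball})
yields
\begin{equation}\label{eq:ratio}
\limsup_{n\to\infty}\frac{k\,u_{kn}}{u_n}\;\le\;
\frac{C\rho^d\,L\,2^L}{(2^L-1)^{d/\alpha}}+2^{-L}.
\end{equation}
As $d/\alpha>1$, we can fix $L$ so large that the right-hand side is
less than 1. Then $\sum_jk^ju_{k^j}$ converges by the ratio test. Since
$u_n$ is nonincreasing,
\[
\PP[N_\infty]=\sum_{n\ge1}u_n\le\sum_{j\ge0}k^{j+1}u_{k^j}<\infty ,
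\]
and (\ref{eq:geom}) shows that $\pi<1$.
\eproof

The condition $\alpha<d$ is exactly the union of the three cases of
\cite{Com}: $d=1$ and $\alpha<1$; $d=2$ and $\alpha\ne2$; $d\ge3$ and
$\alpha\in(0,2]$.

\begin{theorem}\label{th:WD}
{\bf Weak disorder (Comets \cite[Theorem 4.1]{Com}).}
Assume (\ref{eq:attr}), with $\nu$ truly $d$-dimensional of index
$\alpha<d$. Then the condition
\begin{equation}\label{eq:L2}
\lambda(2\beta)-2\lambda(\beta)<\ln(1/\pi)
\end{equation}
holds for all small enough $\beta$, and whenever it holds,
$W_\infty>0$ $Q$-a.s.
\end{theorem}

\bproof The first claim follows from Proposition \ref{prop:trans}, since
$\gamma\to0$ as $\beta\to0$. Now assume (\ref{eq:L2}), that is,
$\pi e^\gamma<1$. By (\ref{eq:geom}), $e^{\gamma N_\infty}$ is
integrable, and therefore
\begin{equation}\label{eq:delta}
\delta_m:=\PP\big[e^{\gamma N_\infty}-e^{\gamma N_m}\big]\longrightarrow0
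\qquad(m\to\infty).
\end{equation}
Fix $m$, and take $R$ so large that $B=\{\max_{t\le m}|\w_t|\le R\}$ has
$P(B)\ge1/2$. For $n\ge m$ let $V_n=P[e_{m,n}\ind_B]$. By
(\ref{eq:replica}), $V_n$ has mean $P(B)$ and variance
\begin{equation}\label{eq:var}
Q\big[(V_n-P(B))^2\big]
=\PP\big[(e^{\gamma(N_n-N_m)}-1)\ind_{B\times B}\big]\le\delta_m ,
\end{equation}
where we used
$0\le e^{\gamma(N_n-N_m)}-1\le e^{\gamma N_n}-e^{\gamma N_m}$.

In any given environment, $e_{0,m}$ takes finitely many values on $B$,
all of them positive, and
\[
W_n\ge\big(\min_Be_{0,m}\big)\,V_n .
\]
So $V_n\to0$ on the event $\{W_\infty=0\}$, and there $(V_n-P(B))^2$
tends to $P(B)^2\ge1/4$. Fatou's lemma in (\ref{eq:var}) gives
\[
Q(W_\infty=0)\le4\delta_m .
\]
Letting $m\to\infty$ completes the proof.
\eproof

The same numbers $\delta_m$ control the position of the polymer.

\begin{theorem}\label{th:limit}
{\bf Stable limit (Comets \cite[Theorem 4.2]{Com}).}
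Under the assumptions of Theorem \ref{th:WD} and condition
(\ref{eq:L2}), for every bounded continuous $g:\R^d\to\R$,
\[
\mu_n\Big[g\Big(\frac{\w_n-b_n}{a_n}\Big)\Big]\longrightarrow\nu(g)
\qquad\mbox{in $Q$-probability.}
\]
\end{theorem}

\bproof First, $a_n\to\infty$. Indeed, with $\rho$ as above,
$\PP(|S_n|\le\rho a_n)$ has a positive limit, it is at most
$(2\rho a_n+1)^du_n$ by (\ref{eq:max}), and $u_n\to0$ because
$\sum_{n\ge1}u_n=\pi/(1-\pi)<\infty$.

Let $G_n=g((\w_n-b_n)/a_n)-\nu(g)$. Rescaling $g$, we may assume
$|G_n|\le1$. Fix $m$ and let $n\ge m$. The two factors in
$e_{0,n}-e_{0,m}=e_{0,m}(e_{m,n}-1)$ involve disjoint sets of times, so
(\ref{eq:replica}) gives
\[
Q\Big[P\big[(e_{0,n}-e_{0,m})G_n\big]^2\Big]
=\PP\big[(e^{\gamma N_n}-e^{\gamma N_m})\,G_n(\w)G_n(\tw)\big]
\le\delta_m .
\]
By independence of the increments,
$P[e_{0,m}G_n]=P[e_{0,m}h_n(\w_m)]$, where
\[
h_n(x)=P\Big[g\Big(\frac{\w_n-b_n}{a_n}+\frac{x-\w_m}{a_n}\Big)\Big]-\nu(g).
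\]
Since $Q[e_{0,m}]=1$, it follows that
\[
Q\big|P[e_{0,n}G_n]\big|\le\sqrt{\delta_m}+P|h_n(\w_m)| .
\]
The functions $h_n$ are uniformly bounded, and they tend to 0 pointwise
by (\ref{eq:attr}) and Slutsky's lemma. Letting $n\to\infty$ and then
$m\to\infty$, we find that $P[e_{0,n}G_n]\to0$ in $L^1(Q)$. Dividing by
$W_n$, which tends to $W_\infty>0$, we get $\mu_n[G_n]\to0$ in
probability.
\eproof

\begin{remark}\rm
(i) The hypothesis $\alpha<d$ served only to show $\pi<1$. Both theorems
therefore remain valid for $\alpha=d$ whenever $S$ is transient, as
noted in \cite[Remark 4.1]{Com}. The bound (\ref{eq:ratio}) does not
decide transience in this border case, where the answer depends on more
than the limit law.\\
(ii) The conclusion of Theorem \ref{th:limit} is known in the whole weak
disorder phase for the simple random walk \cite{CY,Lac}, and for long
range walks on $\Z$ \cite{Wei}. Our argument is confined to the region
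(\ref{eq:L2}).
\end{remark}

\end{document}
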